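\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bfg}{\mathbf g}

\title{A Short Proof of the Bilu--Luca Diversity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t$ be a rational function of degree $\nu\ge2$ on a curve $X$ of genus $\bfg$, both defined over $\Q$, and let $P_n$ be any point with $t(P_n)=n$. Bilu and Luca showed that, for large $N$, the list $\Q(P_1),\ldots,\Q(P_N)$ contains at least $N/(\log N)^{1-\eta}$ different fields, with $\eta=\eta(\bfg,\nu)>0$. We give a short proof, which also yields the larger exponent $\eta=1/(60(\bfg+\nu))$.
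\end{abstract}

\section{Introduction}

\textit{All curves below are smooth, projective and geometrically irreducible.}

\bigskip

Fix a curve $X$ of genus $\bfg$ over $\Q$ and a function $t\in\Q(X)$ of degree $\nu\ge2$. For each positive integer $n$ choose a point $P_n$ in the fiber $t^{-1}(n)\subset X(\bar\Q)$. A fiber is called \textit{irreducible} if it is a single Galois orbit over $\Q$. Most fibers are irreducible, by the following form of Hilbert's theorem \cite[Section~9.2 and p.~134]{Se97}.

\begin{theorem}[Hilbert]
\label{thilb}
The fiber $t^{-1}(n)$ is irreducible for all but $O(N^{1/2})$ positive integers $n\le N$, with an implied constant depending on $X$ and $t$.
\end{theorem}

This gives the degree of most of the fields $\Q(P_n)$, but not how often they coincide. Dvornicich and Zannier \cite[Theorem~2(a)]{DZ94} proved that $[\Q(P_1,\ldots,P_N):\Q]\ge e^{cN/\log N}$ for some $c>0$ and all large $N$. Consequently, the number of different fields among $\Q(P_1),\ldots,\Q(P_N)$ is $\gg N/\log N$.

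The Weak Diversity Conjecture of Bilu and Luca \cite{BL17} predicts that this number is $\gg N$. It is known, for instance, when $t$ has a critical value of degree $2$ or $3$ over $\Q$ \cite{DZ94}, when $t$ has at least three distinct poles (by a result of Corvaja and Zannier \cite{CZ03}; see \cite{HO18}), and for geometrically abelian covers with rational critical values \cite{BL16}. Hasson and Obus \cite{HO18} derived it from the $abc$ conjecture.

Our subject is the general unconditional bound of Bilu and Luca \cite[Theorem~1.6]{BL17}, which we prove in the following form.

\begin{theorem}
\label{tmain}
Put $\eta=1/(60(\bfg+\nu))$. If $N$ is large enough in terms of $X$ and $t$, then the list $\Q(P_1),\ldots,\Q(P_N)$ contains at least $N/(\log N)^{1-\eta}$ different fields.
\end{theorem}

The exponent obtained in \cite{BL17} is $10^{-6}\bigl((\bfg+\nu)\log(\bfg+\nu)\bigr)^{-1}$.

The framework of the proof is borrowed. Distinguishing the fields by their ramified primes is the method of \cite{DZ94}, with roots in \cite{DLS64}. From \cite{BL17} we take the use of square-free moduli with one very large prime factor and no small ones, Lemma~\ref{lshift} (reproved below), and the idea that triples of close divisors, called \textit{cliques}, are rare.

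The simplification lies in the counting, which occupies most of \cite{BL17}.
\begin{itemize}
\item We count cliques with multiplicity and apply the inequality $s\le 2+\binom s3$. Polynomial values with many prime factors then need no separate treatment, and all of \cite[Section~5]{BL17} becomes unnecessary.
\item We bound the sum over cliques by erasing two primes from each clique. This needs one Euler product and Chebyshev's estimate, and replaces the sieve-type lemmas and the case analysis of \cite[Section~6]{BL17}. (Confining a prime factor to a short range by means of a ratio of divisors is a familiar device; see \cite{HT88}.)
\item We build the moduli by taking one prime from each of several blocks, so that counting them is immediate.
\end{itemize}

\subsubsection*{Plan of the article}
Section~\ref{snota} fixes the notation, and Section~\ref{sram} recalls the ramification argument. The moduli are constructed in Section~\ref{sset} and the cliques are counted in Section~\ref{scli}. Theorem~\ref{tmain} is deduced in Section~\ref{sproof}.

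\section{Notation and Conventions}
\label{snota}

The letters $p$, $p'$ and $q$ stand for primes, and $n$ for a positive integer. We write $p\,\|\,r$ when $p\mid r$ and $p^2\nmid r$. Implied constants, and the meaning of ``large'', depend only on $X$ and $t$. Further:
\begin{itemize}
\item $K_n$ is the field generated over $\Q$ by all the points of $t^{-1}(n)$. If this fiber is irreducible, then $K_n$ is the Galois closure of $\Q(P_n)$.
\item $F\in\Z[T]$ is a primitive separable polynomial whose roots are the finite critical values (branch points) of $t$, and $d=\deg F$.
\end{itemize}
By the Riemann--Hurwitz formula, the ramification divisor of $t$ has degree $2\bfg-2+2\nu$. The poles contribute at most $\nu-1$ to this, so
\begin{equation}
\label{edeg}
1\le d\le 2(\bfg+\nu-1).
\end{equation}

\section{The Ramification Argument}
\label{sram}

There is a number $p_0$ such that the following holds whenever $p>p_0$ and $F(n)\ne0$.
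\begin{itemize}
\item[\textbf{A}] \textit{If $p$ ramifies in $K_n$, then $p\mid F(n)$.}
\item[\textbf{B}] \textit{If $p\,\|\,F(n)$, then $p$ ramifies in $K_n$.}
\item[\textbf{C}] \textit{Modulo $p$, the polynomial $F$ has at most $d$ roots, all of them simple.}
\end{itemize}
Properties \textbf{A} and \textbf{B} are the classical facts on ramification in specializations that also underlie \cite{DZ94} and \cite{BL17}. See \cite{Be91}, or, for this formulation, \cite[Theorem~7.8]{Bi18} or \cite[Lemma~4.2 and Section~5]{BSL}. Property \textbf{C} holds because $F$ is separable.

Let $\cP$ be the set of primes $p>p_0$ modulo which $F$ has a root. In the Galois group of $F$, the stabilizer of a root has index at most $d$. Hence the Chebotarev Density Theorem and partial summation give, for some $\delta\ge1/d$,
\begin{equation}
\label{echeb}
\bigl|\cP\cap[1,u]\bigr|\sim\delta\frac{u}{\log u},\qquad
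\sum_{p\in\cP,\ p\le u}\frac1p\sim\delta\log\log u\qquad(u\to\infty).
\end{equation}

The next lemma, together with \textbf{B}, makes several prescribed primes ramify in one field $K_n$.

\begin{lemma}
\label{lshift}
Let $m$ be a product of $h\ge1$ distinct primes of $\cP$, each greater than $h$. Then some $n\le(h+1)m$ satisfies $p\,\|\,F(n)$ for all $p\mid m$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, $m\mid F(r)$ for some integer $r\in[1,m]$. Let $p\mid m$. For every integer $j$ we have
$$
F(r+jm)\equiv F(r)+jmF'(r)\pmod{p^2},
$$
and $p\,\|\,mF'(r)$ by \textbf{C}. Thus $p$ always divides $F(r+jm)$, while $p^2$ does so only for $j$ in one residue class modulo $p$. Since $p>h$, each of the $h$ primes excludes at most one $j\in\{0,1,\ldots,h\}$. Take $n=r+jm$ with a value of $j$ that is not excluded.
\end{proof}

Dvornicich and Zannier use the case $h=1$. Each prime of $\cP\cap[N/4,N/2]$ ramifies in one of $K_1,\ldots,K_N$, and by \textbf{A} each field accounts for only $O(1)$ such primes. So there are $\gg N/\log N$ fields. Following Bilu and Luca, we shall replace these primes by a larger supply of square-free numbers.

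\section{A Set of Square-Free Moduli}
\label{sset}

From now on $N$ is large. Put
$$
L=\log N,\qquad k=\left\lfloor\frac{\log L}{30d}\right\rfloor,\qquad
x=\frac N{k+2},\qquad y=\exp\bigl(L^{7/8}\bigr),\qquad z=N^{1/(3k)}.
$$
We have $\log\log y=\frac78\log L$ and $\log\log z\sim\log L$. Therefore \eqref{echeb} gives
$$
\sum_{p\in\cP\cap(y,z]}\frac1p=\Bigl(\frac\delta8+o(1)\Bigr)\log L>\frac{\log L}{10d}\ge3k.
$$
Each term of this sum is less than $3-e$. Taking the primes one at a time, we can thus form disjoint \textit{blocks} $\cB_1,\ldots,\cB_k\subset\cP\cap(y,z]$ with
\begin{equation}
\label{eblocks}
e\le\sum_{p\in\cB_i}\frac1p\le3\qquad(i=1,\ldots,k).
\end{equation}
Let $\cB$ be their union, and define
\begin{align*}
\cA&=\{p_1\cdots p_k:\ p_1\in\cB_1,\ \ldots,\ p_k\in\cB_k\},\\
\cM&=\{aq:\ a\in\cA,\ q\in\cP,\ x/2<aq\le x\}.
\end{align*}
In these definitions $a\le z^k=N^{1/3}$, and hence $q>x/(2N^{1/3})>N^{1/2}$. In particular, an element of $\cM$ determines $a$ and $q$, and it is a product of $k+1$ distinct primes of $\cP$, all greater than $y$.

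By \eqref{echeb}, each $a\in\cA$ admits $\gg x/(aL)$ primes $q$. By \eqref{eblocks}, we have $\sum_{a\in\cA}1/a\ge e^k$. Hence
\begin{equation}
\label{emany}
|\cM|\gg\frac{xe^k}{L}\gg\frac NL\cdot\frac{L^{1/(30d)}}{\log L}.
\end{equation}

\section{Counting Cliques}
\label{scli}

A \textit{clique} is a set of three distinct elements of $\cA$ whose pairwise ratios lie in $[1/2,2]$. Let $C(n)$ be the number of cliques all of whose elements divide $F(n)$.

\begin{lemma}
\label{lcli}
We have $\sum_{n\le N}C(n)\ll NL^{-21/20}$.
\end{lemma}

\begin{proof}
Consider all ordered triples $(a,b,c)$ of square-free positive integers with prime factors in $\cB$, and give each the weight
$$
w(a,b,c)=\prod_{p\mid abc}\frac dp.
$$
A prime dividing $abc$ has one of seven \textit{patterns}, according to which of the three entries it divides. A triple is determined by its primes and their patterns. So, by \eqref{eblocks}, the total weight of all triples is
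\begin{equation}
\label{etotal}
\prod_{p\in\cB}\Bigl(1+\frac{7d}p\Bigr)\le e^{21dk}\le L^{7/10}.
\end{equation}

The least common multiple $\ell$ of a clique $\{a,b,c\}$ is square-free, and $\ell\le abc\le N$. Each residue class modulo $\ell$ therefore contains at most $2N/\ell$ integers $n\le N$. By \textbf{C} and the Chinese Remainder Theorem, $\ell\mid F(n)$ for at most $2Nw(a,b,c)$ integers $n\le N$. It remains to show that the cliques have total weight $\ll L^{-21/20}$.

In each clique, choose a prime $p$ that divides exactly one or exactly two of the elements. Name the elements $a,b,c$ so that $p$ divides both or neither of $a$ and $b$. Then $p$ divides exactly one of $a$ and $c$. Next choose a prime $p'$ that divides exactly one of $a$ and $b$; necessarily $p'\ne p$. Both choices are possible because the elements are distinct and square-free. Erasing $p$ and $p'$ wherever they occur leaves a triple $(a_0,b_0,c_0)$ with
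$$
w(a,b,c)=\frac{d^2}{pp'}\,w(a_0,b_0,c_0),\qquad
\frac ab=\frac{a_0}{b_0}\,(p')^{\alpha},\qquad
\frac ac=\frac{a_0}{c_0}\,(p')^{\beta}p^{\gamma}.
$$
Here $\alpha,\gamma\in\{\pm1\}$ and $\beta\in\{0,\pm1\}$ depend only on the patterns of $p$ and $p'$. The clique can be recovered from $(a_0,b_0,c_0)$, the two patterns and the two primes.

Fix $(a_0,b_0,c_0)$ and the two patterns. The condition $a/b\in[1/2,2]$ confines $p'$ to an interval of the form $[u,4u]$. Once $p'$ is fixed as well, the condition $a/c\in[1/2,2]$ confines $p$ to another interval of this form. Uniformly in $u>0$,
$$
\sum_{p\in\cB\cap[u,4u]}\frac1p\ll\frac1{\log y}.
$$
Indeed, the sum is empty unless $4u>y$, and then it is at most $\pi(4u)/u\ll1/\log(4u)$ by Chebyshev's estimate.

Now sum over $p$, then over $p'$, then over the at most $49$ pairs of patterns, and finally over $(a_0,b_0,c_0)$ using \eqref{etotal}. The total weight of the cliques is
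$$
\ll\frac{L^{7/10}}{(\log y)^2}=L^{7/10-7/4}=L^{-21/20},
$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}
\label{sproof}

Among the integers $n\le N$ with $F(n)\ne0$, select exactly one for each field $K_n$ that occurs. Let $\cN$ be the set of selected integers.

\textit{Every $m\in\cM$ divides $F(n)$ for some $n\in\cN$.} Indeed, since $y>k+1$, Lemma~\ref{lshift} provides $n'\le(k+2)m\le N$ with $p\,\|\,F(n')$ for all $p\mid m$. In particular $F(n')\ne0$, so $K_{n'}=K_n$ for some $n\in\cN$. Every $p\mid m$ ramifies in this field by \textbf{B}, and hence divides $F(n)$ by \textbf{A}.

\textit{For $n\in\cN$, at most $2d\,(2+C(n))$ elements of $\cM$ divide $F(n)$.} Indeed, since $0<|F(n)|\ll N^d$, at most $2d$ primes $q>N^{1/2}$ divide $F(n)$. Fix one of them, and let $s$ be the number of $a\in\cA$ with $aq\in\cM$ and $a\mid F(n)$. These $a$ all lie in $(x/(2q),\,x/q]$, so any three of them form a clique. Hence
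$$
s\le2+\binom s3\le2+C(n).
$$

These two statements and Lemma~\ref{lcli} give
$$
|\cM|\le\sum_{n\in\cN}2d\,\bigl(2+C(n)\bigr)\le4d\,|\cN|+O\bigl(NL^{-21/20}\bigr).
$$
By \eqref{emany}, the error term is $o(|\cM|)$, and so
$$
|\cN|\gg\frac NL\cdot\frac{L^{1/(30d)}}{\log L}.
$$
By \eqref{edeg} we have $1/(30d)>\eta$. Thus $|\cN|\ge2N/L^{1-\eta}$ for large $N$.

Finally, discard from $\cN$ the integers with a reducible fiber. By Theorem~\ref{thilb} there are $O(N^{1/2})$ of them, so at least $N/L^{1-\eta}$ integers $n$ remain. For these, the fields $\Q(P_n)$ have pairwise different Galois closures $K_n$, and are therefore pairwise different. \qed

\end{document}
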